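\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Designer Ideals in Few Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ullery showed that every sequence $2\le t_1<\cdots<t_r$ begins the maximal degree sequence of some ideal. We prove that the least number of variables needed has order $r+\sum_i\log(\log t_r/\log t_i)$. The implied constants depend only on $r$, and they are absolute once $t_1$ is large in terms of $r$. In particular, an ideal of quadrics in $n$ variables can have linear syzygies for any fixed number of steps and regularity $2^{2^{cn}}$.
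\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over $\C$ and $M$ a finitely generated graded $S$-module. Write $t_i(M)$ for the top degree of $\Tor_i^S(M,\C)$. The \newword{maximal degree sequence} of $M$ is $(t_0(M),t_1(M),\ldots)$, and its \newword{regularity} is $\reg M=\max_i(t_i(M)-i)$. Logarithms are to base $2$.

The regularity of an ideal generated in degrees at most $k$ in $n\geq 2$ variables is at most $(2k)^{2^{n-2}}$ \cite{CS}. Doubly exponential growth does occur \cite{MM,Y}, even for quadrics \cite{K}, and in those examples it is already visible in the first syzygies. Under additional hypotheses, syzygies of low degree at the start of the resolution force much smaller regularity. Bounds of this kind were proved by McCullough \cite{M} when half of the resolution is known, by Dao, Huneke and Schweig \cite{DHS} for edge ideals, and by Yang \cite{Ya} for ideals of finite colength. See also \cite{EHU,CD}.

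In the opposite direction, Ullery \cite{U} starts with a module generated in positive degrees whose maximal degree sequence $(t_0,\ldots,t_r)$ is strictly increasing. If it has at most $\binom{k+N-1}{k}$ generators, the lowest in degree $k$, she adjoins $N$ variables and obtains an ideal supported on a linear space with maximal degree sequence $(t_1,\ldots,t_r,t_r+1,\ldots,t_r+N)$. Applied to the pure modules of \cite{ES}, this realizes every sequence
\[
t=(t_1,\ldots,t_r),\qquad 2\le t_1<\cdots<t_r,
\]
as the beginning of the maximal degree sequence of an ideal. The resolutions obtained are long, as McCullough notes when asking which sequences occur \cite{M2}.

Let $\nu(t)$ be the least number of variables in which some ideal has a maximal degree sequence beginning with $t$. We show that $\nu(t)$ is comparable to
\[
\Phi(t)=r+\sum_{i=1}^r\log\frac{\log t_r}{\log t_i}.
\]

\begin{exmp}
Fix $r\ge2$ and take $t=(2,3,\ldots,r,D)$. Ullery's construction from a pure module uses more than $\binom{D-2}{r-1}$ variables. The true order of $\nu(t)$ is $\log\log D$.
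\end{exmp}

\begin{exmp}
Let $k$ be large in terms of $r$, and fix $t_1=k$ and $t_r=k^{2^{r-1}}$. If the whole jump occurs at once, so that $t_2,\ldots,t_r$ are consecutive, then $\nu(t)$ has order $r$. If instead $t_{i+1}=t_i^2$ for all $i$, then $\nu(t)$ has order $r^2$.
\end{exmp}

Both examples are instances of our main theorem.

\begin{thm}\label{main}
For each $r\ge1$ there is a constant $C_r$ such that every sequence $2\le t_1<\cdots<t_r$ satisfies
\[
\tfrac1{21}\Phi(t)\le\nu(t)\le C_r\Phi(t),
\qquad\text{and}\qquad
\nu(t)\le200\,\Phi(t)\ \text{ if }t_1\ge C_r .
\]
Both upper bounds are realized by ideals $J$ supported on a linear space, with $\reg J=t_r-r+1$.
\end{thm}

Taking $t=(2,3,\ldots,p+1,D)$ gives the following.

\begin{cor}
For each $p\ge1$ there is $c_p>0$ such that, for all large $n$, some ideal $J$ generated by quadrics in $n$ variables has $t_i(J)=i+2$ for $i<p$ and $t_p(J)\ge 2^{2^{c_pn}}$.
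\end{cor}

By the general upper bound, this is optimal up to the value of $c_p$.

\section{Enlargements and Models}

In \S\S2--5 we fix $r\ge2$ and let $1\le w\le r$. The notation $O(\cdot)$ and the words ``bounded'' and ``large'' refer to constants depending only on $r$. Complexes are finite, and we call homological degree \emph{position}. The regularity of a complex is defined using hyper-Tor, so that $\reg Z\le\max_i(\reg Z_i-i)$.

Put $\reg_wM=\max_{i\le w}(t_i(M)-i)$. We call $M$ \newword{linear for $w$ steps} if it is generated in degree $0$ and $\reg_wM\le0$. Adjoining variables that act as zero tensors $\Tor$ with an exterior algebra, so it changes neither $\reg$ nor $\reg_w$. We do this without comment.

An \newword{enlargement} of $M$ of \emph{height} $h$ and \emph{shift} $\delta$ is a module $M'$, possibly in more variables, with an exact sequence
\[
0\to M(-\delta)\to M'\to B\to0,\qquad |\delta|\le h,\quad\reg B\le h.
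\]
Heights add under composition, and $\reg_wM'\le h+\max(0,\reg_wM)$. We will enlarge a pure module until it has very few generators, and then apply Ullery's construction.

For a complex $Z$, let $Z^+=(\cdots\to Z_1\to\ker\partial_0)$ and $Z^-=Z/Z^+$. We call $Z$ a \newword{model} of $M$ of height $h$ if $H_0(Z)=M(-\delta)$, $H_i(Z)=0$ for $0<i<w$, and $|\delta|$, $\reg Z^+$, $\reg Z^-$ are at most $h$. Consider two kinds of maps:
\begin{itemize}
\item[(A)] $Z'\to Z$, inducing isomorphisms on $H_i$ for all $i<w$;
\item[(B)] $Z\to Z'$, whose cone has homology only in negative positions.
\end{itemize}
Up to quasi-isomorphism, the first preserves $Z^-$ and the second preserves $Z^+$. So if $Z$ is a model of height $h$ and $\reg Z'\le h$, then $Z'$ is a model of height $h+1$. Discarding the terms above position $w$ is of kind (A).

\begin{lem}\label{extract}
Let $Z$ be a model of $M$ of height $h$, with $\reg Z_i\le h$ for $i\ge0$. Then $M'=\coker(Z_1\to Z_0)$ is an enlargement of $M$ of height $h$, and $\reg_wM'\le\max_{0\le i\le w}(\reg_wZ_i-i)$.
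\end{lem}

\begin{proof}
The module $M'/H_0(Z)$ is the quotient of $(\cdots\to Z_1\to Z_0)$ by $Z^+$, so it has regularity at most $h$. The last claim follows from the exactness of $Z_w\to\cdots\to Z_0\to M'\to0$.
\end{proof}

We need three more tools. The first is the functorial resolution $\Kos(N)=S\otimes\bigwedge S_1\otimes N$ of a module $N$ over $S=\C[z_1,z_2,\ldots]$, with differential
\[
e_I\otimes\mu\mapsto\sum_{j\in I}\pm\bigl(z_j\cdot(e_{I\setminus j}\otimes\mu)-e_{I\setminus j}\otimes z_j\mu\bigr).
\]
Suppose $N$ is a quotient of $S$ by a monomial ideal, and $\Sigma$ is a set of monomials closed under division. The generators with $\mu\prod_{j\in I}z_j\in\Sigma$ span a subcomplex $\Kos_\Sigma(N)$. The quotient is filtered by $S$ tensored with the strands of the Koszul complex of $N$ in multidegrees outside $\Sigma$. Therefore:
\begin{equation}\label{kos}
\parbox{.8\textwidth}{If $\Sigma$ contains the multidegrees of $\Tor_i(N,\C)$ for all $i\le b$, then $\Kos_\Sigma(N)\to N$ is an isomorphism on $H_i$ for $i<b$.}
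\end{equation}

The second tool is the Eliahou--Kervaire resolution $F_a$ of $(u_1,\ldots,u_n)^a$, for $a\ge1$ and $n\geq2$ \cite{EK}. It has a basis of symbols $(m;\sigma)$ in position $|\sigma|$ and degree $a+|\sigma|$. Here $m$ is a monomial of degree $a$, and the elements of $\sigma$ are smaller than the largest index $\max m$ occurring in $m$. Other symbols are zero. The differential is
\[
\partial(m;\sigma)=\sum_{j\in\sigma}\pm\bigl(u_j\cdot(m;\sigma\setminus j)-\iota(u_jm;\sigma\setminus j)\bigr),
\quad
\iota(m;\sigma)=u_{\max m}\cdot(m/u_{\max m};\sigma).
\]
The map $\iota:F_{a+1}\to F_a$ lifts the inclusion of ideals. It commutes with $\partial$ because, in either order, the second term removes the two factors of largest index from $u_jm$. Put $G_a=\Hom(F_a,S)$, in positions $0,\ldots,1-n$. The maps $S\to G_a$ commute with $\iota^*$, and their cones have homology only in position $1-n$.

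\begin{lem}\label{lin}
Let $Z$ be a complex in positions at most $w$. Suppose its terms are direct sums of modules $N(-d)$, with $N$ free over $\C[u_1,\ldots,u_n]$, and each component of the differential lowers $d$ by $0$ or $1$. Choose $e$ so that $a=d-i+e\ge1$ for each summand $N(-d)$ of each $Z_i$. Then there is a complex
\[
\Lin(Z)=\bigoplus N(-d-e)\otimes G_a[i],
\]
whose term in any position $j$ is a sum of modules $N(-j)$, and a map $Z(-e)\to\Lin(Z)$ whose cone has no homology above position $w+1-n$.
\end{lem}

\begin{proof}
Write the differential as $\partial'+\partial''$, where $\partial'$ lowers $d$ and $\partial''$ preserves it. These anticommute and square to zero. The first preserves $a$ and the second raises it by one, so $\partial'\otimes1+\partial''\otimes\iota^*\pm1\otimes\partial$ is a differential. The cone is filtered by the cones of the maps $N\to N\otimes G_a$, suitably shifted.
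\end{proof}

The third tool is topological.

\begin{lem}\label{cover}
Let $I_1,\ldots,I_m$ be nonempty closed subintervals of a closed interval $I$. The set of $p\in I^Q$ having a coordinate in every $I_j$ has no reduced homology in degrees below $Q-m$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $b$ be the least right endpoint. The map $p_q\mapsto\max(p_q,b)$ is a deformation retraction, and its image is covered by the $Q$ pieces $\{p_q=b\}$. An intersection of $k\geq1$ pieces is a set of the same kind, with $Q-k$ coordinates and at most $m-1$ intervals. It has no reduced homology below degree $Q-m-(k-1)$. Now apply the Mayer--Vietoris spectral sequence.
\end{proof}

\section{The General Module Construction}

The idea is to store the indices of a large basis in the exponents of new variables. Ullery does this once, in $I^k/I^{k+1}$. We do it repeatedly, taking a square root of the range of the indices each time, as with the counters of Mayr--Meyer \cite{MM} and Yap \cite{Y}. The additional work lies in keeping $w$ steps of a resolution exact.

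Let $[K]=\{0,\ldots,K-1\}$. The \emph{entries} of $s\in[K]^\tau$ are its coordinates together with $0$ and $K-1$. Its \newword{$c$-type} is the array of differences of entries, where values outside $[-c,c]$ are replaced by $\pm c$. Let $U$ be the vector space with basis $[K]^\tau$. A \newword{$c$-move} is an operator on $U$ that kills all tuples outside one $c$-type and sends each $s$ of that type to a tuple $s'$. Each coordinate of $s'$ is a specified entry of $s$ plus a specified integer in $[-c,c]$.

We will choose $c\geq2$ depending only on $r$. Let $\mathbf U=U_0\oplus\cdots\oplus U_r$ be a sum of copies of $U$. Let $\A(K,\tau)\subseteq\End(\mathbf U)$ be generated by the projections of each $U_i$ onto its $c$-types and by the $c$-moves $U_i\to U_{i-1}$. For bounded $\tau$ this algebra has bounded dimension. Whether a combination of words in the generators kills $s$ depends only on the $O(1)$-type of $s$, so for large $K$ the algebra is independent of $K$ up to isomorphism.

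A \newword{tame complex} of length $w$ over $\A=\A(K,\tau)$ is a complex $X$ of right $\A\otimes S$-modules, in positions $0,\ldots,w$, such that:
\begin{itemize}
\item $X_i$ is a finite sum of modules $e\A\otimes S(-d)$, where $e$ projects $U_i$ onto a $c$-type and $d\in\{i,i+1\}$;
\item the free complex $|X|=X\otimes_\A\mathbf U$ is exact in positions $1,\ldots,w-1$.
\end{itemize}
Concretely, $|X|$ has a basis of pairs (label, tuple), and its differential is a combination of $c$-moves with coefficients in $S$.

\begin{prop}\label{step}
Let $\tau\le12r$, let $L$ be large, and put $\A=\A(cL^2,\tau)$ and $\A'=\A(L,12w)$. There are a polynomial ring $R$ in $4\tau+2w+4$ variables and a complex $B$ of $\A$-$\A'$-bimodules, free over $R$ with bounded rank and degrees, with the following property. If $X$ is tame of length $w$ over $\A$, then $X\otimes_\A B$ is tame of length $w$ over $\A'$, and $H_0|X\otimes_\A B|$ is an enlargement of $H_0|X|$ of height $O(L)$. The shift does not depend on $X$, and up to isomorphism $B$ does not depend on $L$.
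\end{prop}

\begin{proof}
Write each coordinate in $[cL^2]$ as $c(Ls'+s'')+s'''$, with $s',s''\in[L]$ and $s'''\in[c]$. Then $\mathbf U$ has a basis of triples $(i,\lambda,s)$, with $\lambda\in[c]^\tau$ and $s\in[L]^{2\tau}$. By addition with carries, the action of a generator of $\A$ is determined by $i$, $\lambda$ and the $2$-type of $s$, and each new entry is within $1$ of an old entry.

\smallskip
\emph{Step 1: cubes.} Put $Q=2\tau+2+w$. A cell $\gamma$ of the cubical complex $[0,L-1]^Q$ is a pair $(D,p)$, where $p$ is its lowest vertex and $D$ is its set of edge directions. Say that $\gamma$ \emph{covers} $(i,\lambda,s)$ if, for every entry $v$ of $s$, one of the $Q$ factors of $\gamma$ lies entirely within distance $r+1-i$ of $v$. The pairs consisting of a triple and a cell of dimension at most $w$ covering it span a complex $E$ under the cubical boundary. The radius grows as $i$ falls, so $E$ is a complex of $\A$-modules. By Lemma \ref{cover}, $H_0(E)=\mathbf U$ and $H_h(E)=0$ for $0<h<w$.

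Let $\theta(\gamma)$ consist of $D$ and the $(2r+4+|D|)$-type of $p$, and let $\Omega_\theta$ be the set of cells with a given $\theta$. Every coordinate of a covered tuple has the form $p_q+e$ with $|e|\le r+1$. The datum $\theta$ determines which such expressions agree, which tuples of them are covered, and their $2$-types. Hence the triples covered by $\gamma$ span an $\A$-module $W_\theta$, of bounded dimension, which depends only on $\theta$. Thus
\[
E=\bigoplus_\theta W_\theta\otimes\C\Omega_\theta .
\]
Also $\theta$ determines the datum $\theta'$ of each face. Each face map is an inclusion $W_\theta\to W_{\theta'}$ tensored with a translation $\Omega_\theta\to\Omega_{\theta'}$.

\smallskip
\emph{Step 2: monomials.} Let $R=\C[x_1,y_1,\ldots,x_Q,y_Q]$. Put $k_q=L-2$ for $q\in D$ and $k_q=L-1$ otherwise, and set
\[
T_D=\Bigl(R\Big/\sum_q(x_q,y_q)^{k_q+1}\Bigr)(-|D|).
\]
Identify $(D,p)$ with the socle monomial $\prod x_q^{p_q}y_q^{k_q-p_q}$ of $T_D$, which has degree $Q(L-1)$. The two faces in direction $q$ are then given by multiplication by $x_q$ and $y_q$.

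For any monomial $\mu$, put $p_q^-=\deg_{x_q}\mu$ and $p_q^+=k_q-\deg_{y_q}\mu$. For each of the two constant entries, let $p^-$ and $p^+$ be that constant. The set $\Omega_\theta$ is defined by one inequality $p_q-p_{q'}\le e_\pi$ for each ordered pair $\pi=(q,q')$ of entries. Here $e_\pi$ is the difference recorded in the type, or $\infty$ if this is the largest recordable value. In particular $e_{(q,q)}=0$. The monomials with $p_q^+-p_{q'}^-\le e_\pi$ span a submodule $I_{\theta,\pi}\subseteq T_D$, and
\[
\bigcap_\pi I_{\theta,\pi}=\C\Omega_\theta.
\]
Passing to a face changes differences by at most one and lowers the range of the type by one. So each inequality for $\theta$ implies the corresponding one for $\theta'$, and the face map sends $I_{\theta,\pi}$ into $I_{\theta',\pi}$.

Replace $\C\Omega_\theta$ by the \v Cech complex with terms
\[
N_{\theta,J}=T_D\Big/\sum_{\pi\in J}I_{\theta,\pi}\quad\text{in position }-|J|,\qquad |J|\le2w+1.
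\]
Checking one monomial at a time, its homology is $\C\Omega_\theta$ in position $0$, and otherwise lies in position $-2w-1$. The face maps extend to these complexes and still commute. Call the total complex $\check E$. The cone of $E\to\check E$ has no homology above position $-w-1$.

\smallskip
\emph{Step 3: free modules.} The ideal defining $N_{\theta,J}$ is generated by monomials in at most two variables each. By the Taylor resolution, the multidegrees of its $\Tor_h$ involve at most $2h$ variables. Replace $N_{\theta,J}$ by $\Kos_\Sigma(N_{\theta,J})$, where $\Sigma$ consists of the monomials involving at most $7w+2-|D|$ variables. A face map multiplies $\mu$ by one variable and lowers $|D|$, so it respects these subcomplexes. Let $P$ be the total complex, cut off above position $w$. By \eqref{kos} with $b=3w+1$, the map $P\to\check E$ is an isomorphism on $H_h$ for $h<w$.

Let $Y=\Lin(P)$, formed with $e=1$ and with $2w+2$ of the variables of $R$ as the $u_j$. A generator $e_I\otimes\mu$ has $a=\deg\mu+|J|+1$. The algebra $\A$ acts on all these complexes through the factors $W_\theta$. The terms of $X$ are projective over $\A\otimes S$, so up to shifts we have maps
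\[
|X|\longleftarrow X\otimes_\A E\longrightarrow X\otimes_\A\check E\longleftarrow X\otimes_\A P\longrightarrow X\otimes_\A Y
\]
of kinds (A), (B), (A), (B). All terms have regularity $O(L)$. Thus $X\otimes_\A Y$ is a model of $H_0|X|$ of height $O(L)$, with shift $Q(L-1)+1$.

\smallskip
\emph{Step 4: coordinates.} Apart from a label ranging over a bounded set, a basis element of $Y$ consists of $\mu$ and a monomial $u^b$ of degree $a$. Put the support of $\mu$ into the label. For each $x$ or $y$ in this support, take $\deg_x\mu$ or $L-1-\deg_y\mu$ as a coordinate.

To encode $b$, lay out a row of $a$ boxes in consecutive groups. Each $x$ in the support has a group numbered $0,\ldots,\deg_x\mu-1$. Each $y$ has a group numbered $L-\deg_y\mu,\ldots,L-1$. A last group is numbered $0,\ldots,|J|$. The vector $b$ amounts to $2w+1$ cuts in this row. Record the box following each cut, if there is one, by putting its group into the label and using its number as a coordinate. We have used at most $9w+3\le12w$ coordinates, and we pad with zeros.

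A labelled tuple represents a basis element when $\mu$ has the stated support, $\mu\neq0$ in $N_{\theta,J}$, and the recorded boxes exist and are in order. Each of these conditions is a combination of comparisons between a difference of two entries and a bounded integer.

A term of the differential adds at most one box and changes each partial sum of $b$ by at most one. So each cut moves by at most two boxes, and its new number is within a bounded distance of its old number or of an end of a group. By the formulas for $\partial$ and $\iota$, the coefficients depend only on the labels and the numbers $\min(b_j,2)$, which are again determined by such comparisons. Therefore the basis is a union of labelled $c$-types, and the differential is a combination of $c$-moves, for a constant $c$ depending only on $r$. These comparisons do not involve $\lambda$, so this choice of $c$ is not circular. The generators of $\A$ change only labels.

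Give a basis element of $Y$ the \emph{index} $i+h$, where $h$ is its position and $i$ comes from its triple $(i,\lambda,s)$. The differential and the moves in $\A$ lower the index by one, and the projections preserve it. The elements of index in $[0,w]$ therefore span a subquotient of $Y$. By the above, it is a sum of modules $e\mathbf U'\otimes R(-h)$, with $e$ a projection of $U'_{i+h}$, on which the differential and $\A$ act by matrices over $\A'\otimes R$. As $\A'$ acts faithfully on $\mathbf U'$, the same matrices define a complex of bimodules $B=\bigoplus e\A'\otimes R(-h)$. Their formulas do not depend on $L$.

Finally, $|X\otimes_\A B|$ is the part of $X\otimes_\A Y$ in positions $0,\ldots,w$, and Lemma \ref{extract} finishes the proof.
\end{proof}

\section{Modules With Few Generators}

Fix $\ell\ge1$, lengths $r\ge w_0\ge\cdots\ge w_\ell=w$, and large integers with $K_{a-1}=cK_a^2$. Put $\A_a=\A(K_a,12w_a)$. Let $X^0$ be a tame complex of length $w_0$ over $\A_0$, of bounded rank, in $w_0+2$ variables. Define $X^a$ by cutting $X^{a-1}$ off above position $w_a$ and applying Proposition \ref{step}, with bimodule $B_a$. This adds at most $54w_{a-1}$ variables. Put $M_a=H_0|X^a|$.

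The number of labels may be exponential in $\ell$. We now remove this loss in two stages. In both, the shift is independent of the differential of $X^0$.

\begin{prop}\label{poly}
With $2\ell+2$ more variables, $M_\ell$ has an enlargement of height $O(\ell)$ that is linear for $w$ steps and has at most $(2\ell)^{O(1)}K_\ell^{12r}$ generators.
\end{prop}

\begin{proof}
Let $\Pi$ be the finite-dimensional algebra whose right modules are the complexes in positions $0,\ldots,r$, and put $\Gamma_a=\A_a\otimes\Pi$. Consider the functor that cuts a complex off above $w_a$, tensors with $B_a$, and retains positions $0,\ldots,w_a$. It is right exact and preserves direct sums, so it is the tensor product with a $\Gamma_{a-1}$-$\Gamma_a$-bimodule $\mathbf B_a$. Likewise $-\otimes_{\A_\ell}\mathbf U$ is given by a $\Gamma_\ell$-$\Pi$-bimodule $\mathbf B_{\ell+1}$. With $\mathbf B_0=X^0$, we have
\[
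|X^\ell|=\mathbf B_0\otimes_{\Gamma_0}\mathbf B_1\otimes_{\Gamma_1}\cdots\otimes_{\Gamma_\ell}\mathbf B_{\ell+1}.
\]
Each $\mathbf B_a$ is free over its own variables on a graded vector space $V_a$. The degrees and dimensions of these spaces are bounded, except that $\dim V_{\ell+1}=O(K_\ell^{12r})$.

The terms of $X^a$ are $\A_a$-projective, so its bar resolution over $\Gamma_a$ splits termwise over $\A_a$ and stays exact under the next functor. Hence $|X^\ell|$ is resolved by the iterated bar complex, with terms
\[
V_0\otimes\Gamma_0^{\otimes k_0}\otimes V_1\otimes\cdots\otimes\Gamma_\ell^{\otimes k_\ell}\otimes V_{\ell+1}\otimes S,
\]
where $S$ is the ring of all variables so far. Retain the terms with $\sum k_a\le w$. The total complex is a model of $M_\ell$ of height $O(\ell)$, in positions $0,\ldots,w+r$.

Call the index $a$ a \emph{site}. A site $a\le\ell$ is \emph{idle} in a given term if its adjacent exponents $k$ vanish. All but boundedly many sites are idle. The differential acts as the identity on idle sites and leaves them idle.

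For each $a\le\ell$ adjoin two variables $x,y$. Choose a monomial ideal $I_a\subset\C[x,y]$, generated in bounded degrees, such that $I_a/(x,y)I_a$ is a shift of $V_a$. For example, if $V_a$ has degrees $d_1,\ldots,d_b\in[-d,d]$, use the monomials $x^{(2d+1)i}y^{(2d+1)(b-i)+d+d_i}$. Put $T_a=\C[x,y]/(x,y)I_a$, and shift $V_a$ so that $V_a\subset T_a$.

At every idle site, replace $V_a$ by the quasi-isomorphic complex $T_a\to T_a/V_a$ in positions $0,-1$. Follow each bar map by the inclusion $V_a\to T_a$ at the sites that it makes idle. Then discard the terms with more than $w+r+1$ factors $T_a/V_a$. This is a change of kind (B), and it gives a model $\mathbf N$ of height $O(\ell)$.

The terms of $\mathbf N$ are sums of at most $(2\ell)^{O(1)}K_\ell^{12r}$ cyclic modules. These have bounded shifts and are defined by monomials of bounded degree. By \eqref{kos} and the Taylor resolution, the generators of $\Kos(\mathbf N)$ of degree at most a suitable constant and position at most $w$ span a free model $Z$ of height $O(\ell)$. Its rank is again at most $(2\ell)^{O(1)}K_\ell^{12r}$, and its entries have degree $0$ or $1$. Apply Lemma \ref{lin} with $n=w+2$, and then Lemma \ref{extract}.
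\end{proof}

For quadrics, each generator will cost a variable, so we need a linear bound.

\begin{prop}\label{linear}
Suppose that all $w_a$ equal $w$ and that $K_\ell$ is bounded. Then $M_\ell$ has an enlargement of height $O(\ell)$, in $O(\ell)$ variables, that is linear for $w$ steps and has $O(\ell)$ generators.
\end{prop}

\begin{proof}
We continue with the free model $Z$ just constructed, and write $S$ for its ring. Put $n=\ell+2$, and name the variables belonging to the site $a\in[n]$ by $z_{a,i}$. The bimodules at the interior sites are now identical, and we make identical choices of $I_a$ there.

A generator $e_I\otimes\omega$ of $Z$ has bounded degree, so $\omega$ has the default factor $1\in T_a$ at all but boundedly many sites. We can therefore describe the generator by a label from a bounded set and two tuples of bounded length. The tuple $\mathbf a$ lists the sites of the variables in $I$, and the tuple $s$ lists the exceptional sites of $\omega$, both in order. The differential has three kinds of components:
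\begin{itemize}
\item keep $\mathbf a$ and change $s$, by the differential of $\mathbf N$;
\item delete some $a_q$ and change $s$, by multiplying $\omega$ by a variable;
\item delete some $a_q$, with coefficient $\pm z_{a_q,i}$.
\end{itemize}
The rules are local and identical at all interior sites. Hence the changes are $O(1)$-moves, and the scalar coefficients depend only on the label and the $O(1)$-type of $(\mathbf a,s)$.

\smallskip
\emph{Step 1: tensor form.} As in Step 1 of Proposition \ref{step}, attach cells $(D,p)$ of $[0,n-1]^Q$ covering the entries of $(\mathbf a,s)$, with a bounded radius that grows as the position falls. Take $Q$ and the allowed dimension to be large constants. By Lemma \ref{cover}, this is a change of kind (A). As before, $s$ is now specified by bounded offsets from $p$. Put these into the label, together with $D$ and the $\rho$-type of $v=(\mathbf a,p)$, where $\rho$ is $|D|$ plus a large constant. Every component of the differential now acts on $v$ by an \emph{elementary map}: the identity, a face map in one coordinate $p_q$, or the deletion of $a_q$ with coefficient $1$ or $z_{a_q,i}$.

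Let $m$ be a constant to be chosen. Until it is chosen, $O(1)$ is independent of $m$. Write numbers with $m$ digits in a base $\beta=O(n^{1/m})$. Let $\theta_j(v)$ record the order relations among the $j$th digits of the numbers $v'+e$, where $v'$ is an entry of $v$ and $0\le e\le\rho$. Together $\theta_1,\ldots,\theta_m$ determine the $\rho$-type, and we add them to the label. Under an elementary map, the new $\theta_j$ is determined by the old $\theta_j$.

For a given label, the allowed tuples form a set $\bigcap_j\Omega_j$, where $\Omega_j$ is defined by the value of $\theta_j$. Replace its span by the \v Cech complex whose term for $J\subseteq\{1,\ldots,m\}$ is the span of all tuples modulo those in $\bigcup_{j\in J}\Omega_j$. Elementary maps act on these complexes. Retaining the terms with $|J|$ at most a large constant, independent of $m$, we obtain a model $Z'$ by a change of kind (B).

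The complex $Z'$ has $O_m(1)$ summands. Each is the image of a diagonal idempotent $\pi$ in a tensor product with one factor for each coordinate of $v$. The idempotent depends only on the $J$-digits of the numbers $v'+e$. It therefore lies in a tensor product of algebras of diagonal operators, each of dimension $\beta^{O(1)}$.

Give the basis of each tensor factor degree $1$. After a bounded shift of $Z'$, we can pad every summand with factors $S(-1)$, called \emph{blank}, and $S$, called \emph{spent}, so that it has the correct degree and exactly $k=O(1)$ factors. A deletion with coefficient $1$ turns a factor into a blank one. A deletion with coefficient $z_{a_q,i}$ turns it into a spent one.

For each summand, take one copy of each kind of factor. Let their direct sum be
\[
\mathbf X=\bigl(V\otimes S(-1)\bigr)\oplus S^b,\qquad\dim V=O_m(n),\quad b=O_m(1).
\]
Let $\mathfrak a\subseteq\End(\mathbf X)$ be the $\C$-algebra generated by the projections onto these copies, the diagonal algebras above, and the maps between single factors that occur in elementary maps. The latter lower the position of the summand, so only boundedly many occur in a nonzero word. Thus $\dim\mathfrak a\le O_m(1)\beta^{O(1)}$.

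Each summand of $Z'$ is the image on $\mathbf X^{\otimes k}$ of an idempotent of $\mathfrak w=\mathfrak a^{\otimes k}\rtimes\mathfrak S_k$, namely $\pi$ times the symmetrizers of the blank and spent factors. The differential is a matrix over $\mathfrak w$, and its square is zero already in $\mathfrak w$. Indeed, the intermediate idempotent can be dropped from a product of two components, since $\pi'f\pi=\pi'f$ for each component $f$ with source $\pi$ and target $\pi'$. The cancellations in $\Kos(\mathbf N)$, in the cubical boundary and in the \v Cech differential occur among composites that perform the same operation on each factor. Such composites differ only by permutations of the blank and spent factors, which the symmetrizers absorb.

\smallskip
\emph{Step 2: replacing $\mathbf X$.} Let $\dim W=k+w$, and adjoin a basis of $\mathfrak u=\Hom(W,V)$ as new variables. Put
\[
\mathbf F=\mathfrak a\otimes W\otimes S,\qquad \mathbf E=\mathbf X\oplus\mathbf F.
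\]
Let $\phi\in\mathfrak u$ kill $\mathbf X$ and send $f\otimes\xi\in\mathfrak a\otimes W$ to $f(\phi(\xi))\in\mathbf X$. This action commutes with $\mathfrak a$. On tensor products over $S$, let $\mathfrak u$ act by the Leibniz rule. Then
\[
\mathbf X^{\otimes k}\longrightarrow(\mathbf E\to\mathbf F)^{\otimes k}
\]
is a $\mathfrak w$-linear quasi-isomorphism, where $\mathbf F=\mathbf E/\mathbf X$ is in position $-1$. Substituting it into $Z'$ gives a model $Z''$. Its terms are free over $S$ and have regularity at most $k$.

We claim that they are linear for $w$ steps. First consider $(W\oplus V)^{\otimes i}$ for $i\le k$, graded by the degree in $V$. It is a sum of irreducible $\mathrm{GL}(W\oplus V)$-modules whose highest weights $\lambda$ are partitions with at most $k$ parts. By Kostant's theorem \cite{Ko}, the $h$th $\mathfrak u$-homology of such a module is the sum of the irreducible $\mathrm{GL}(W)\times\mathrm{GL}(V)$-modules of highest weights $\sigma(\lambda+\varrho)-\varrho$. Here $\varrho$ is the half-sum of the positive roots, and $\sigma$ runs over the minimal coset representatives of length $h$. Since $\mathfrak u$ is abelian, this homology is $\Tor_h$. For $h\le w$, the shuffle $\sigma$ fixes the first $k$ coordinates, and hence fixes $\lambda$. The weight is then $\lambda$ plus $h$ roots of $\mathfrak u$, so its degree in $V$ is $h$. Thus $(W\oplus V)^{\otimes i}$ is linear for $w$ steps.

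Now $\mathbf E/S^b$ is the quotient of $\mathfrak a\otimes(W\oplus V)\otimes S$ by a sum of copies of $S(-1)$ killed by $\mathfrak u$. So in the derived category, each tensor product of $k$ copies of $\mathbf E$ or $\mathbf F$ is an iterated extension of modules $(W\oplus V)^{\otimes i}\otimes S(-j)$ placed in position $j\geq0$. This proves the claim. The pieces with $j=0$ have at most $O_m(1)\beta^{O(1)}$ generators in all, and we choose $m$ so large that this is $O(n)$.

Cut $Z''$ off above position $w$. Apply Lemma \ref{lin}, with every $d=0$ and with $w+2$ variables of $S$, and then Lemma \ref{extract}.
\end{proof}

\section{Designer Ideals From Pure Modules}

For $j,s\ge1$, shift the complex $G_s$ in $j+1$ variables so that it occupies positions $0,\ldots,j$, with the term in position $i$ generated in degree $i$. Its only homology is a module $P_{j,s}$ in position $0$ and $S(-j-s)$ in position $j$. So $P_{j,s}$ is pure with degree sequence $(0,1,\ldots,j,j+s)$, and it has at most $s^j$ generators. These are the modules used in \cite{U}.

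A tame complex cannot single out one value of $s$ by its type, so we use a scalar to do this. Let $j\ge2$ and $1\le D<K$. Let $\Theta_s$ be the complex $\C^s\to\C^s$, in positions $1,0$, given by
\[
e_v\mapsto e_v-2e_{v+1}\quad(0\le v<s-1),\qquad e_{s-1}\mapsto e_{s-1}-2^{1-D}e_0.
\]
Its determinant is $1-2^{s-D}$, and it has corank one when $s=D$. Hence $\bigoplus_{s=1}^{K-1}G_s\otimes\Theta_s$ is the sum of $G_D$, $G_D[1]$ and a contractible complex.

Retain positions $1,\ldots,j$ and renumber them $0,\ldots,j-1$. As coordinates take $s$, $v$ and the $j$ partial sums of the exponent vector. This gives a tame complex $X^0$ of length $j-1$ and bounded rank over $\A(K,12(j-1))$. Its terms do not depend on $D$. The module $M_0=H_0|X^0|$ is the sum of $P_{j,D}$, its first syzygy module, and a free module generated in degrees at most $1$. Therefore
\begin{equation}\label{start}
\reg M_0=D,\qquad t_j(M_0)=j+D.
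\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
For $r=1$ take $(x^{t_1})$. Let $r\ge2$, and put $\Phi=\Phi(t)$, $k=t_1-1$ and $\Delta_i=t_i-i-k$, so that $0=\Delta_1\le\cdots\le\Delta_r$. For each $2\le j\le r$ we construct a module $M^{(j)}$, generated in degree $0$, with
\begin{equation}\label{goal}
t_i(M^{(j)})\le i+\Delta_i\ \ (1\le i<j),\qquad t_j(M^{(j)})=j+\Delta_j,\qquad\reg M^{(j)}=\Delta_j.
\end{equation}

Let $\kappa$ be a large constant. We give two versions of the construction, one with $H=\kappa t_1\Phi$ and one with $H=\kappa$. Write $\Delta=\Delta_j$. If $\Delta<H^2$, take $M^{(j)}=P_{j-1,\Delta+1}$.

Otherwise put $N_a=\Delta^{1/2^a}$, and choose $\ell\ge1$ with $H\le N_\ell<H^2$. Set $K_\ell=\lceil N_\ell\rceil$ and $K_{a-1}=cK_a^2$. Then $K_0\ge2\Delta$ and $K_a\le N_a^{3/2}$. Put $w_0=j-1$. For $a\ge1$ put
\[
w_a=\#\{i<j:t_i\le N_a^2\}
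\]
in the first version, and $w_a=j-1$ in the second. Form the modules $M_a$ of \S4, starting from $X^0$. Let $M^{(j)}$ be given by Proposition \ref{poly} in the first version and by Proposition \ref{linear} in the second.

Then $M^{(j)}$ is an enlargement of $M_0$ of height $O(\Delta^{3/4})<\Delta/2$. Its shift $\delta$ does not depend on $D$, so we may choose $D=\Delta-\delta$. The last two conditions of \eqref{goal} follow from \eqref{start} and the long exact sequence of $\Tor$.

The first condition is clear for $i\le w_\ell$, which settles the second version. In the first version, let $w_\ell<i<j$, and let $a$ be least with $w_a<i$. Then $t_i>N_a^2$ and $\reg_iM_{a-1}\le1$. Since $\ell\le\Phi\le N_a$, the module $M^{(j)}$ is an enlargement of $M_{a-1}$ of height $O(N_a^{3/2})$. Hence
\[
\reg_iM^{(j)}=O(N_a^{3/2})\le N_a^2-t_1-r\le\Delta_i,
\]
which proves \eqref{goal}.

Regard all the $M^{(j)}$ as modules over one ring $R$, and put $M=\bigoplus_jM^{(j)}(-k)$. Then $t_i(M)=t_i$ for $1\le i\le r$, and $\reg M=t_r-r$. Let $\beta$ be its number of generators.

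We now apply the construction of \cite{U}. Choose $N$ with $\binom{k+N-1}{k}\ge\beta$, and let $I$ be the ideal of $N$ new variables. Embed a minimal free cover of $M$ in $I^k/I^{k+1}$, and let $J\subseteq I^k$ be the preimage of the first syzygy module $E$ of $M$. Then $\sqrt J=I$, and
\[
0\to I^{k+1}\to J\to E\to0
\]
is exact. The connecting maps on $\Tor$ vanish, because $\Tor_i(I^{k+1},\C)$ lies in degree $k+1+i$, while $\Tor_{i+1}(E,\C)$ lies in higher degrees. Thus $t_{i-1}(J)=t_i$ for $1\le i\le r$, and $\reg J=t_r-r+1$.

It remains to count variables. In the first version, each $i$ contributes to at most $1+\log(\log t_r/\log t_i)$ of the numbers $w_1,\ldots,w_\ell$, so their sum is at most $\Phi$. Thus $R$ needs at most
\[
(r+1)+54(r+\Phi)+(2\Phi+2)\le114\,\Phi
\]
variables. Also $\beta\le\Phi^Ct_1^{24r}$ for an integer $C=O(1)$. Take $N=\lceil50\Phi\rceil+1$. For $k\ge2C$, the number $\binom{k+N-1}{k}$ is at least $k^{50r}/(50r)!$ and at least $\Phi^{2C}/(2C)!$. The geometric mean of these two bounds exceeds $\beta$ once $k$ is large in terms of $r$. This proves the bound $200\,\Phi$.

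For the remaining values of $t_1$, which are bounded, use the second version. There $\ell=O(\Phi)$, so both $\dim R$ and $\beta$ are $O(\Phi)$, and $N=\beta$ suffices.
\end{proof}

\section{A Lower Bound on the Number of Variables}

We combine the length estimate for hyperplane sections used by Caviglia and Sbarra \cite{CS} with a spectral sequence argument in the style of Eisenbud, Huneke and Ulrich \cite{EHU}.

Let $J\subset S=\C[x_1,\ldots,x_n]$ have a maximal degree sequence beginning with $t$. In general coordinates, put
\[
S_c=S/(x_{c+1},\ldots,x_n),\quad M_c=S_c/JS_c,\quad u_c=1+\reg M_c,\quad\Lambda_c=u_1\cdots u_c.
\]

\begin{lem}\label{section}
For $1\le c\le n$ and $1\le p\le r$, we have $u_c\le4c^2t_p\Lambda_{c-1}^{1/p}$.
\end{lem}

\begin{proof}
Let $N_c=H^0_\m(M_c)$. As $x_c$ is regular on $M_c/N_c$, the module $N_c/x_cN_c$ embeds in $N_{c-1}$. By induction, each graded piece of $N_c$ has dimension at most $\Lambda_{c-1}$, and $N_c$ has length at most $\Lambda_c$. The long exact sequence for $x_c$ shows that, for $q\geq1$, the module $H^q_\m(M_c)$ vanishes in degrees above $\reg M_{c-1}-q$. So we need to bound the top degree $D$ of $N_c$, assuming $N_c\ne0$.

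Put $m=\lceil p\Lambda_{c-1}^{1/p}\rceil$, so that $\binom{m+p}{p}>\Lambda_{c-1}$. Choose a nonzero functional $\phi$ on $(N_c)_D$. The forms $f$ of degree $m$ with $\phi(f\cdot(N_c)_{D-m})=0$ make up a subspace of codimension at most $\Lambda_{c-1}$. By Noether normalization, the ideal they generate has dimension at most $p$. They therefore include a regular sequence $\mathbf f$ such that $A=S_c/(\mathbf f)$ has dimension $s=\min(c,p)$.

Let $F$ be the minimal resolution of $S/J$. The higher homology of $F\otimes S_c$ has finite length, so $H^q_\m(F\otimes S_c)=H^q_\m(M_c)$ for $q\ge0$. Consider the spectral sequence of Koszul homology
\[
H_i\bigl(\mathbf f;H^q_\m(F\otimes S_c)\bigr)\Longrightarrow H^{q-i}_\m(F\otimes A).
\]
The term $N_c/\mathbf fN_c$ is nonzero in degree $D$. No differential leaves it. Those entering it come from $H_i(\mathbf f;H^{i-1}_\m(M_c))$ with $2\le i\le c$, and these vanish above degree $\reg M_{c-1}+cm$. On the other hand, $A$ is Cohen--Macaulay, so $H^0_\m(F\otimes A)$ is a subquotient of $F_s\otimes H^s_\m(A)$, which vanishes above degree $t_p+cm$. Hence $D\le\max(t_p,\reg M_{c-1})+cm$, and
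\[
u_c\le\max(t_p+1,u_{c-1})+2cp\,\Lambda_{c-1}^{1/p}.
\]
By induction $u_c\le t_p+1+2c^2p\,\Lambda_{c-1}^{1/p}$. The lemma follows because $p<t_p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
By the syzygy theorem, $n\ge r$. Put $L_i=\log t_i$. If $t_r<r^2$, then $L_r/L_i\le2r/i$, so $\Phi(t)\le4r$. We may therefore assume $t_r\ge r^2$, and then $u_n\ge t_r-r+1\ge\sqrt{t_r}$.

Set $g_c=\log\Lambda_c+2c$ and $v(g)=\min_{1\le p\le r}(g/p+9L_p)$. Lemma \ref{section} and the inequality $\log c\le c/p+\log p$ give
\[
g_c-g_{c-1}=\log u_c+2\le v(g_{c-1}).
\]
Since $v$ is increasing, we get $n\ge\int_0^{g_n}dg/v(g)$ and $v(g_n)\ge L_r/2$.

Let $q$ be the number of $i$ with $36L_i\le L_r$. If $q\ge1$, then $g_n\ge qL_r/4$. On the interval $[pL_p,pL_{p+1}]$ for $p<q$, and on $[qL_q,qL_r/4]$ for $p=q$, we have $v(g)\le10g/p$. Integrating over these disjoint intervals gives
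\[
n\ge\frac1{10}\sum_{i\le q}\ln\frac{L_r}{4L_i},
\]
which also holds when $q=0$. As $L_r/L_i<36$ for $i>q$, we conclude that
\[
\Phi(t)\le\frac{10n}{\ln2}+(1+\log36)\,r\le21n.\qedhere
\]
\end{proof}

\section{Further Considerations}

The constants $21$ and $200$ have not been optimized, and we do not determine the sharp ones. For $r=2$ this is closely tied to the exact doubly exponential growth rate of first syzygies. We also do not know how $C_r$ must depend on $r$ when $t_1$ is small. Finally, we prescribe $t_1,\ldots,t_r$ and the regularity, whereas the construction of \cite{U} also specifies the later entries of the maximal degree sequence. It would be interesting to know how many variables that requires.

\end{document}
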